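\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ren}{\mathrm{ren}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Var}{Var}

\title[Renormalised dynamics with a time-dependent coupling]{The Renormalised Bogoliubov-Fröhlich Dynamics with a Time-Dependent Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We remove the ultraviolet cutoff from the Bogoliubov-Fröhlich model of an impurity in a Bose-Einstein condensate when the coupling depends on time. Up to an explicit phase, the cutoff propagators converge for every coupling in the fractional Sobolev space $W^{3/4,1}_\loc$. This covers all couplings of bounded variation and some unbounded ones. The exponent $3/4$ cannot be lowered, and there is a Hölder continuous coupling for which no choice of phase gives a limit.
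\end{abstract}

\maketitle

\section{The Driven Bogoliubov-Fröhlich Model}

\subsection{Introduction}

An impurity in a Bose-Einstein condensate emits and absorbs excitations, and thereby forms a polaron. The Bogoliubov-Fröhlich Hamiltonian describes this by a linear coupling to the excitation field. Since the underlying force has zero range, the model needs an ultraviolet cutoff $\Lambda$, and its ground state energy contains terms of order $\Lambda$ and $\log\Lambda$~\cite{G15}. Lampart~\cite{La20} proved that the Hamiltonians converge to an explicit self-adjoint operator $H_\ren$ once these two terms are subtracted.

The coupling $g$ is proportional to the impurity-boson scattering length. In experiments it can be changed in time by means of a Feshbach resonance; see~\cite{G18} for the physics of the polaron out of equilibrium. The theorem of~\cite{La20} gives the evolution if $g(t)$ is piecewise constant, but it does not cover even a linear ramp. The reason is that vectors in the domain of $H_\ren$ have a singularity proportional to $g/|x-y|$ when a boson at $y$ approaches the impurity at $x$. This singularity has infinite kinetic energy and changes with $g$. The theory of evolution equations with a fixed operator or form domain~\cite{Ki} therefore does not apply directly.

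In this article we construct the renormalised evolution for time-dependent couplings, and determine the regularity that is needed in the Sobolev scale $W^{\nu,1}$. The cutoff can be removed for all $g\in W^{\nu,1}_\loc$ if and only if $\nu\geq 3/4$. No smallness of $g$ is assumed. For bounded $g$ in this class, the counterterms of~\cite{La20}, evaluated at $g(t)$, are sufficient. We also show that the problem is not only a technical one: a continuous coupling can drive the system to infinite energy, although every instantaneous Hamiltonian is renormalisable.

\subsection{The Hamiltonian}

We choose units in which the impurity has mass one. The Hilbert space is $L^2(\R^3)\otimes\mathfrak F$, where $\mathfrak F$ is the bosonic Fock space over $L^2(\R^3)$, with vacuum $\emptyset$ and number operator $N$. The dispersion relation and the form factor are
\[
 \omega(k)=c|k|\sqrt{1+\xi^2k^2/2},\qquad
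 v(k)=(2\pi)^{-3/2}\Big(\frac{\xi^2k^2}{2+\xi^2k^2}\Big)^{1/4},
\]
with $c,\xi>0$. Note that $v$ is bounded and that $\omega(k)\geq c_0k^2$ with $c_0=c\xi/\sqrt2$. The letter $C$ denotes constants that depend at most on $c$ and $\xi$, unless stated otherwise.

Let $\cC$ be the space of real, even, bounded functions on $\R^3$ with compact support. For $f\in\cC$ set
\[
 H(f)=H_0+\Phi(f),\quad H_0=\tfrac12p^2+\ud\Gamma(\omega),\quad
 \Phi(f)=\int f(k)\ue^{\ui kx}\big(a_k+a^\dagger_{-k}\big)\ud k .
\]
This operator is self-adjoint on $D(H_0)$, and $\cE(f):=\inf\spec H(f)$ lies between $-\|f/\sqrt\omega\|^2$ and $0$. At total momentum $P$ it acts on $\mathfrak F$ as
\[
 H(f;P)=h\big(P-\ud\Gamma(k),\ud\Gamma(\omega)\big)+\phi(f),\qquad h(p,\eta)=\tfrac12p^2+\eta,
\]
where $\phi(f)=\int f(k)(a_k+a_k^\dagger)\ud k$. With $v_\Lambda=v\,1_{|k|\leq\Lambda}$, the cutoff Hamiltonian and its ground state energy are
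\[
 H_\Lambda(g)=H(gv_\Lambda),\qquad \cE_\Lambda(g)=\cE(gv_\Lambda),\qquad g\in\R.
\]
All couplings in this article are real.

\begin{proposition}\label{prop:cutoff}
For $g\in L^1_\loc(\R)$, the Dyson series of $H_\Lambda(g(t))$ defines a unitary propagator $U_\Lambda(t,s)$, which is strongly continuous in $t$, $s$ and $g$. If $\Psi$ has finitely many bosons and compact support in momentum space, then $U_\Lambda(t,s)\Psi\in D(H_0)$ is absolutely continuous in $t$ and solves the Schrödinger equation almost everywhere.
\end{proposition}
\begin{proof}
We have $\|\Phi(f)(N+1)^{-1/2}\|\leq2\|f\|$. If $\Psi$ has at most $m$ bosons, the $n$-th term of the series is thus bounded by
\begin{equation}\label{eq:Dyson}
 \frac{\big(2\|v_\Lambda\|\,\|g\|_{L^1(s,t)}\big)^n}{n!}\sqrt{\frac{(m+n)!}{m!}}\,\|\Psi\|.
\end{equation}
On its support, $H_0+N$ is at most of order $(n+1)^2$. So the series converges in the graph norm of $H_0+N$ and solves the equation. The scalar product of two solutions is constant, which gives unitarity and the composition law. Continuity holds term by term.
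\end{proof}

\section{Renormalisation of the Dynamics}

We first recall the result for constant coupling~\cite[Thm.~2]{La20}, see also~\cite[Sect.~2]{HL}. There are numbers $E^{(1)}_\Lambda$ and $E^{(2)}_\Lambda$, of order $\Lambda$ and $\log\Lambda$, such that for each $g\in\R$
\begin{equation}\label{eq:static}
 H_\Lambda(g)-E_\Lambda(g)\to H_\ren(g),\qquad E_\Lambda(g):=g^2E_\Lambda^{(1)}+g^4E_\Lambda^{(2)},
\end{equation}
in the norm resolvent sense, with $H_\ren(g)$ self-adjoint and bounded below. We use this only to identify counterterms and limits.

For $0<\nu<1$, the space $W^{\nu,1}(\R)$ consists of the $g\in L^1(\R)$ with
\[
 \int_0^\infty\frac{\Delta_g(r)}{r^{1+\nu}}\ud r<\infty,\qquad \Delta_g(r):=\int|g(t)-g(t-r)|\ud t.
\]
We will use the embeddings $W^{3/4,1}(\R)\subset H^{1/4}(\R)\subset L^4(\R)$, and $W^{\nu,1}(\R)\subset L^q(\R)$ for some $q>4$ if $\nu>3/4$~\cite[Sect.~2.7.1]{Tr}. We can now state the main theorem.

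\begin{theorem}\label{thm:main}
Let $g\in W^{3/4,1}_\loc(\R)$. There is a strongly continuous unitary propagator $V(t,s)$ such that, as $\Lambda\to\infty$,
\[
 V_\Lambda(t,s):=\ue^{\ui\int_s^t\cE_\Lambda(g(\tau))\ud\tau}\,U_\Lambda(t,s)\to V(t,s)
\]
strongly, and locally uniformly in $s,t$. If $g^4\log(2+|g|)$ is locally integrable, then in the same sense
\[
 \ue^{\ui\int_s^tE_\Lambda(g(\tau))\ud\tau}\,U_\Lambda(t,s)\to \ue^{-\ui\int_s^t\inf\spec H_\ren(g(\tau))\ud\tau}\,V(t,s).
\]
\end{theorem}

Both statements apply if $g$ has locally bounded variation, if it is Hölder continuous with exponent larger than $3/4$, or more generally if $g\in W^{\nu,1}_\loc$ with $\nu>3/4$. For constant $g$ the second limit is $\ue^{-\ui(t-s)H_\ren(g)}$. The theorem is proved in Sections~\ref{sect:res}--\ref{sect:counter}, and Proposition~\ref{prop:conv} gives an explicit error bound.

The following counterexamples are established in Section~\ref{sect:sharp}.

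\begin{theorem}\label{thm:sharp}
For each of the following couplings there is a vector $\Psi$ such that $\ue^{\ui\theta_\Lambda}U_\Lambda(1,0)\Psi$ does not converge as $\Lambda\to\infty$, for any choice of $\theta_\Lambda\in\R$:
\begin{enumerate}
 \item[(a)] $g(t)=\kappa\,t^{-1/4}1_{t>0}$, for all sufficiently small $\kappa>0$;
 \item[(b)] a certain $g$ that is Hölder continuous of every order less than $1/4$.
\end{enumerate}
\end{theorem}

For $g(t)=t^{-\rho}1_{t>0}$ with $0<\rho<1$, the function $\Delta_g(r)$ is proportional to $r^{1-\rho}$. Theorem~\ref{thm:main} thus covers all $\rho<1/4$, while the coupling in (a) belongs to $W^{\nu,1}_\loc$ for every $\nu<3/4$. Hence the exponent $3/4$ is optimal, and it is attained.

\subsection{UV-Behaviour of Time-Dependent Models}

We place these results among the earlier ones.

\begin{enumerate}
 \item For constant coupling, energy renormalisation goes back to Nelson~\cite{Ne}. The method of interior-boundary conditions~\cite{LS,La19,La20} was extended in~\cite{La23} to all subcritical form factors, for massive dispersion relations of equal growth. Alvarez and M{\o}ller~\cite{AM} treat related models by reordering the resolvent expansion. These works concern a fixed Hamiltonian.

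 \item Renormalised non-autonomous evolutions have been constructed in the Bogoliubov theory of the Nelson model~\cite{FLLM,BM}. There the generator is quadratic in the fields, and its time dependence comes from a solution of classical equations.

 \item For a single particle, moving point interactions also have a time-dependent form domain~\cite{DFT,Po}. One-dimensional point interactions with a strength in $H^{1/4}_\loc$ are treated in~\cite{HMN}.

 \item For an impurity of infinite mass, the evolution is a free evolution times a Weyl operator and a phase. The argument of the Weyl operator is $-\ui v_\Lambda(k)\int_s^tg(\tau)\ue^{\ui\omega(k)\tau}\ud\tau$. It converges in $L^2$ exactly if $g1_{[s,t]}\in H^{1/4}$. With recoil there is no such formula. The scaling that suits high momenta is $g(t)\mapsto\mu^{1/4}g(\mu t)$, and it preserves the seminorms of both $H^{1/4}$ and $W^{3/4,1}$.
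\end{enumerate}

We know of no earlier construction of the renormalised Bogoliubov-Fröhlich propagator for a continuously varying coupling.

Our proof lets the mode $k$ see the coupling averaged over a time of order $1/\omega(k)$. Such frequency-dependent smoothing was used for wave equations in~\cite{CDS}. It produces form factors that are no longer multiples of $v$, and whose size is critical for the scaling above. We therefore need a resolvent estimate that is uniform on a whole ball of form factors. To prove it, we use Dyson's skeleton expansion~\cite{Dy} together with the pull-through formula and positivity in momentum space~\cite{Fr}, and dominate the expansion by that of the infinitely heavy impurity. As in~\cite{La20,La23}, reflection symmetry removes the term of the self-energy that is linear in the momentum.

\subsection{Dependence of the Resolvent on the Form Factor}\label{sect:res}

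For $\lambda>0$ define
\[
 \|f\|_\lambda^2=\int\frac{|f|^2}{\omega(\omega+\lambda)}\ud k,\qquad
 \tn{w}_\lambda^2=\|(\omega+\lambda)w\|_\lambda^2=\|w\|^2+\lambda\|w/\sqrt\omega\|^2,
\]
and
\[
 F_\lambda(f)=\lambda\big(H(f)-\cE(f)+\lambda\big)^{-1},\qquad F^0_\lambda=F_\lambda(0)=\lambda(H_0+\lambda)^{-1}.
\]
These operators have norm one. The aim of this section is the following.

\begin{proposition}\label{prop:res}
There are $\delta,C>0$ such that for all $\lambda>0$ and $f,f',w\in\cC$ with $\|f\|_\lambda,\|f'\|_\lambda\leq\delta$,
\begin{align}
 \|F_\lambda(f)-F_\lambda(f')\|&\leq C\|f-f'\|_\lambda,\label{eq:Lip}\\
 \|\Phi(w)F_\lambda(f)\|&\leq C\tn{w}_\lambda.\label{eq:field}
\end{align}
\end{proposition}

We work at fixed $P$, and all bounds will be independent of $P$. Expand $(H(f;P)+y)^{-1}$ in powers of $\phi(f)$. Put each term in normal order, using that moving $a_q$ to the right of a function of $(\ud\Gamma(k),\ud\Gamma(\omega))$ shifts its arguments by $(q,\omega(q))$.

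The result is a sum over \emph{diagrams}. A diagram $\gamma$ has $n\geq0$ ordered vertices, which divide a line into segments $0,\dots,n$. Some vertices are joined in pairs by chords. Each of the others carries an emission or an absorption leg. A chord covers the segments between its ends, an absorption leg those before its vertex, and an emission leg those after it. Each chord or leg has a momentum $k$. Let $q_i$ and $\eta_i$ be the sums of $k$ and of $\omega(k)$ over all chords and legs that cover segment $i$. For a function $D(p,\eta)$ set
\begin{multline*}
 W_\gamma[D]=(-1)^n\int\prod_{\rm chords}f(k)^2\prod_{\rm em.}f(k)a_k^\dagger\\
 \times\prod_{i=0}^nD\big(P-\ud\Gamma(k)-q_i,\ud\Gamma(\omega)+\eta_i\big)\prod_{\rm abs.}f(k)a_k,
\end{multline*}
where all momenta are integrated. The Neumann series is then $\sum_\gamma W_\gamma[(h+y)^{-1}]$. For $f\leq0$ every term preserves positivity of wavefunctions in momentum space. In general each term is dominated by the one for $-|f|$. So the sum may be rearranged whenever the Neumann series for $-|f|$ converges.

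A \emph{block} is a non-empty interval of vertices that is a union of chords. Let $\mathcal S$ be the set of diagrams without blocks. Let $\mathcal P_m$ be the set of diagrams with $m\geq1$ chords and no legs whose only block is the whole diagram. Define
\[
 \Sigma[D](p,\eta)=\sum_{m\geq1}\sum_{\gamma\in\mathcal P_m}\int\prod_{\rm chords}f(k)^2\prod_{i=1}^{2m-1}D(p-q_i,\eta+\eta_i),
\]
and let $G(p,\eta)=\langle\emptyset|(H(f;p)+\eta+y)^{-1}\emptyset\rangle$. This is the sum of all diagrams without legs. If the Neumann series for $-|f|$ converges, then
\begin{equation}\label{eq:skeleton}
 (H(f;P)+y)^{-1}=\sum_{\gamma\in\mathcal S}W_\gamma[G],\qquad \frac1G=h+y-\Sigma[G].
\end{equation}

To see this, note that the union of two overlapping or adjacent blocks is a block. Every diagram therefore arises in exactly one way from an element of $\mathcal S$, by inserting a possibly empty diagram without legs into each segment. Summing the insertions gives the first identity. Next, a diagram without legs is a concatenation of diagrams whose inner segments are all covered. In one of the latter, no proper block contains the first or the last vertex. It thus arises in exactly one way by insertions into the inner segments of an element of some $\mathcal P_m$. The geometric series of concatenations gives the second identity.

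The same reasoning applies if $h(p,\eta)$ is replaced by $\eta$. That model is exactly solvable, and it supplies all the bounds we need. Write $x_i=(\lambda+\eta_i)^{-1}$, and let $|\Psi|$ denote the pointwise modulus in momentum space.

\begin{lemma}\label{lem:vH}
Let $0\leq b\in\cC$. Then
\begin{equation}\label{eq:J}
 J_m(b):=\sum_{\gamma\in\mathcal P_m}\int\prod_{\rm chords}b(k)^2\prod_{i=1}^{2m-1}x_i\sum_{j=1}^{2m-1}x_j\leq8\ue^2\big(2\ue\|b\|_\lambda\big)^{2m}.
\end{equation}
If $\|b\|_\lambda\leq1$, then $T=(\ud\Gamma(\omega)-\phi(b)+\|b/\sqrt\omega\|^2+\lambda)^{-1}$ satisfies
\begin{equation}\label{eq:T}
 \|\lambda T\|\leq1,\qquad\|\phi(|w|)\lambda T\|\leq5\tn{w}_\lambda\quad(w\in\cC).
\end{equation}
If in addition $|f|\leq b/(4\ue)$ and $|D(p,\eta)|\leq2/(\eta+\lambda)$, then pointwise
\begin{equation}\label{eq:dom}
 \sum_{\gamma\in\mathcal S}|W_\gamma[D]\Psi|\leq4\ue\,T|\Psi|.
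\end{equation}
\end{lemma}
\begin{proof}
By homogeneity we may assume $\|b\|_\lambda\leq1$ throughout. Put $y=\lambda+\|b/\sqrt\omega\|^2$. We have $\pm\phi(b)\leq\rho(\ud\Gamma(\omega)+y)$ with $\rho^2=\|b/\sqrt\omega\|^2/y<1$. So the Neumann series of $T$ converges, and~\eqref{eq:skeleton} holds with $h=\eta$ and $f=-b$. In this case a Weyl transformation gives
\[
 G(\eta)=G_0(\eta):=\int_0^\infty\ue^{-t(\eta+\lambda)}\exp\Big(-\int b^2\,\frac{1-\ue^{-t\omega}}{\omega^2}\ud k\Big)\ud t.
\]
Since $\min(1,t\omega)/\omega\leq(1+t\lambda)/(\omega+\lambda)$, the second exponential lies between $\ue^{-1-t\lambda}$ and $1$. Hence
\[
 \frac1{2\ue}\leq(\eta+\lambda)G_0\leq1,\qquad\frac1{4\ue}\leq-(\eta+\lambda)^2G_0'\leq1 .
\]
Now~\eqref{eq:dom} follows from the first identity in~\eqref{eq:skeleton}. Indeed, $|D|\leq4\ue G_0$ costs a factor $4\ue$ for each of the $n+1$ segments, and each of the $n$ vertices gains the inverse factor.

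The second identity gives $-\partial_\eta\Sigma[G_0]=-G_0'/G_0^2-1\leq4\ue^2$. Every term of $\Sigma[G_0]$ decreases in $\eta$. At $\eta=0$, the terms with $m$ chords contribute at least $(2\ue)^{1-2m}(4\ue)^{-1}J_m(b)$ to $-\partial_\eta\Sigma[G_0]$. This proves~\eqref{eq:J}.

Finally, $T^{-1}-\lambda=\int\omega(a_k-b/\omega)^\dagger(a_k-b/\omega)\ud k\geq0$. Thus $\|\lambda T\|\leq1$, and by the Cauchy-Schwarz inequality
\[
 \|a(|w|)\lambda T\|\leq\sqrt\lambda\,\|w/\sqrt\omega\|+\int\frac{|w|b}{\omega}\ud k\leq2\tn{w}_\lambda .
\]
Together with $\|a^\dagger(|w|)\Psi\|\leq\|a(|w|)\Psi\|+\|w\|\|\Psi\|$ this gives~\eqref{eq:T}.
\end{proof}

We next solve the second equation in~\eqref{eq:skeleton}, with $y$ adjusted so that $G(0,0)=1/\lambda$. Let $\mathcal X$ be the Banach space of continuous functions $\sigma:\R^3\times[0,\infty)\to\mathbb C$ that are even in $p$, vanish at $(0,0)$, and have bounded continuous derivatives $\partial_\eta\sigma$ and $\nabla_p^2\sigma$. Its norm is $\|\sigma\|=\max(\sup|\partial_\eta\sigma|,\sup\|\nabla_p^2\sigma\|)$. We allow complex $f\in\cC+\ui\cC$ in $W_\gamma$ and $\Sigma$, without any complex conjugation. ``Holomorphic in $f$'' will mean holomorphic along complex lines.

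\begin{lemma}\label{lem:fix}
There is $0<\delta_0\leq1/(4\ue)$, independent of $\lambda$, with the following property. For $f\in\cC+\ui\cC$ with $\|f\|_\lambda<\delta_0$ there is a unique $\sigma\in\mathcal X$ with $\|\sigma\|\leq1/4$ and
\[
 \sigma=\Sigma[D_\sigma]-\Sigma[D_\sigma](0,0),\qquad D_\sigma:=(h+\lambda-\sigma)^{-1}.
\]
The values of $\sigma$ and $\partial_\eta\sigma$, the number $y(f):=\lambda+\Sigma[D_\sigma](0,0)$, and the matrix elements of $R(f;P):=\sum_{\gamma\in\mathcal S}W_\gamma[D_\sigma]$ are holomorphic in $f$. Moreover,
\begin{equation}\label{eq:R}
 \|\lambda R(f;P)\|\leq4\ue,\qquad\|\phi(w)\lambda R(f;P)\|\leq20\ue\tn{w}_\lambda .
\end{equation}
If $f$ is real, then $y=y(f)$ is real, $H(f;P)+y$ is positive with inverse $R(f;P)$, and $G=D_\sigma$.
\end{lemma}
\begin{proof}
Let $\|\sigma\|\leq1/2$. Evenness gives $\nabla_p\sigma(0,\eta)=0$, so $|\nabla_p\sigma|\leq|p|/2$ and $|\sigma|\leq h/2$. With $x=(\eta+\lambda)^{-1}$ it follows that
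\[
 |D_\sigma|\leq2x,\qquad|\nabla_pD_\sigma|\leq Cx^{3/2},\qquad|\partial_\eta D_\sigma|+\|\nabla_p^2D_\sigma\|\leq Cx^2 .
\]
Apply $\partial_\eta$ or $\nabla_p^2$ to the terms of $\Sigma[D_\sigma]$ with $m$ chords. By the Leibniz rule and $(\sum_jx_j^{1/2})^2\leq2m\sum_jx_j$, the result is bounded by $C^mJ_m(|f|)$. The terms themselves, and their gradients, satisfy this bound up to a factor that depends on $\lambda$ and the support of $f$. This is because $(\lambda+\sup_{\operatorname{supp}f}\omega)^{-1}\leq x_1$ and $x_j\leq1/\lambda$. Changing the sign of all momenta shows that $\Sigma[D_\sigma]$ is even in $p$. By~\eqref{eq:J}, for small $\delta_0$ the map $\mathcal T(\sigma)=\Sigma[D_\sigma]-\Sigma[D_\sigma](0,0)$ thus takes values in $\mathcal X$, and
\[
 \|\mathcal T(\sigma)\|\leq C\|f\|_\lambda^2\qquad\text{for }\|\sigma\|\leq1/2 .
\]
The values of $\mathcal T(\sigma)$ and of its derivatives are holomorphic in $\sigma$ and $f$. By Cauchy's estimate, $\mathcal T$ has Lipschitz constant at most $4C\delta_0^2$ on the ball of radius $1/4$. For small $\delta_0$ it is a contraction of that ball. Its iterates, starting from zero, are holomorphic in $f$, converge uniformly, and are real for real $f$. This proves the claims on $\sigma$ and $y$. The bounds~\eqref{eq:R} follow from~\eqref{eq:T} and~\eqref{eq:dom} with $b=4\ue|f|$. Near a given point of a complex line one can use a single $b$, which gives holomorphy of $R$.

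Now let $f$ be real, and replace it by $zf$ with $z\in[0,1]$. By construction, $1/D_\sigma=h+y-\Sigma[D_\sigma]$ with $y=y(zf)$. For small $z$, depending on $f$ and $\lambda$, the number $y$ is close to $\lambda$. The Neumann series then converges, and $G$ solves the same equation, with $0<G\leq2x$. Let $M=\sup|G-D_\sigma|/x$. The bounds above give $|\Sigma[G]-\Sigma[D_\sigma]|\leq C_{f,\lambda}z^2M$. Since $G-D_\sigma=GD_\sigma(\Sigma[G]-\Sigma[D_\sigma])$, we get $M=0$ for small $z$. By~\eqref{eq:skeleton}, we then have
\[
 \big\langle(H(zf;P)+y(zf))\Psi'\,\big|\,R(zf;P)\Psi\big\rangle=\langle\Psi'|\Psi\rangle
\]
for all $\Psi\in\mathfrak F$ and $\Psi'\in D(H(0;P))$. Both sides are analytic in $z$, so this holds on $[0,1]$. Hence the self-adjoint operator $H(zf;P)+y(zf)$ is invertible with inverse $R(zf;P)$. The bottom of its spectrum is continuous in $z$, positive at $z=0$, and never zero. It is therefore positive at $z=1$. The identity $G=D_\sigma$ extends to $z=1$ by analyticity as well.
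\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:res}]
Let $\delta\leq\delta_0/2$, and let $R(f)=(H(f)+y(f))^{-1}$ be the direct integral of the $R(f;P)$. Apply Cauchy's estimate along the line through $f$ and $f'$, on discs of radius $\delta_0/(2\|f-f'\|_\lambda)$. With~\eqref{eq:R} this gives
\[
 \|\lambda R(f)-\lambda R(f')\|\leq\frac{8\ue}{\delta_0}\|f-f'\|_\lambda .
\]
As $\|\lambda R(0)\|=1$, we have $\frac12\leq\|\lambda R(f)\|\leq\frac32$ if $\delta$ is small. Therefore $d(f):=\cE(f)+y(f)=\|R(f)\|^{-1}$ satisfies
\begin{equation}\label{eq:d}
 |d(f)-\lambda|\leq\lambda,\qquad|d(f)-d(f')|\leq C\lambda\|f-f'\|_\lambda .
\end{equation}
Drop the arguments, and mark the objects that belong to $f'$ by a prime. The operator $Z=1+(d/\lambda-1)F$ has norm at most $2$. The resolvent identity gives
\[
 F=\lambda RZ,\qquad F-F'=\lambda Z(R-R')Z'+\lambda^{-1}(d-d')FF' .
\]
These two formulas imply~\eqref{eq:field} and~\eqref{eq:Lip}, respectively.
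\end{proof}

We will also have to compare ground state energies when the perturbation is not small.

\begin{lemma}\label{lem:E}
For $f,w\in\cC$ with $\|f\|_\lambda\leq\delta/2$,
\[
 |\cE(f+w)-\cE(f)|\leq C\big(\tn{w}_\lambda+\|w/\sqrt\omega\|^2\big).
\]
\end{lemma}
\begin{proof}
Let $\mu=\lambda+4\delta^{-2}\|w/\sqrt\omega\|^2$. Then $\|w\|_\mu\leq\delta/2$, so Proposition~\ref{prop:res} applies to $f$ and $f+w$ with parameter $\mu$. Take a unit vector $\Psi$ in the spectral subspace of $H(f)$ for $[\cE(f),\cE(f)+\varepsilon]$. It equals $F_\mu(f)\Psi'$ with $\|\Psi'\|\leq1+\varepsilon/\mu$. Using it as a trial state and letting $\varepsilon\to0$, we find from~\eqref{eq:field} that $\cE(f+w)\leq\cE(f)+C\tn{w}_\mu$. The same holds with $f$ and $f+w$ exchanged. It remains to note that $\tn{w}_\mu^2=\tn{w}_\lambda^2+4\delta^{-2}\|w/\sqrt\omega\|^4$.
\end{proof}

\subsection{Construction of the Propagator}\label{sect:prop}

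The statements of Theorem~\ref{thm:main} are local in time, so we may assume $g\in W^{3/4,1}(\R)$. For $\lambda>0$ we split $g(t)v=u_t+w_t$, where
\[
 u_t(k)=v(k)\int_0^\infty(\omega(k)+\lambda)\ue^{-(\omega(k)+\lambda)r}g(t-r)\ud r .
\]
The point of this choice is that
\begin{equation}\label{eq:relax}
 \partial_tu_t=(\omega+\lambda)w_t,\qquad\text{and hence}\qquad\|\partial_tu_t\|_\lambda=\tn{w_t}_\lambda .
\end{equation}
So one quantity controls both~\eqref{eq:Lip} along the path $u_t$ and~\eqref{eq:field} for the remainder $w_t$. We write $u_t^\Lambda,w_t^\Lambda\in\cC$ for the restrictions to $|k|\leq\Lambda$. Set
\[
 \alpha(\lambda)=\int_0^\infty\frac{\Delta_g(r)}{r^{7/4}}\ue^{-\lambda r/2}\ud r,\qquad
 \beta(\lambda)=\int\frac{\tau^2|\hat g(\tau)|^2}{(\tau^2+\lambda^2)^{3/4}}\ud\tau .
\]
Since $g\in W^{3/4,1}\subset H^{1/4}$, both decrease to zero as $\lambda\to\infty$.

\begin{lemma}\label{lem:split}
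We have
\begin{gather*}
 \sup_t\|u_t\|_\lambda\leq\int\tn{w_t}_\lambda\ud t\leq C\alpha(\lambda),\qquad
 \sup_t\|u_t-u_t^\Lambda\|_\lambda\leq C\alpha(c_0\Lambda^2),\\
 \int\|w_t/\sqrt\omega\|^2\ud t\leq C\beta(\lambda).
\end{gather*}
\end{lemma}
\begin{proof}
We can write $w_t=\int_0^\infty(g(t)-g(t-r))K_r\ud r$ with $K_r=v(\omega+\lambda)\ue^{-(\omega+\lambda)r}$. For $\Lambda\geq0$, the bound $\omega\geq c_0k^2$ gives
\[
 \tn{K_r1_{|k|>\Lambda}}_\lambda^2\leq Cr^{-3}\ue^{-(\lambda+c_0\Lambda^2)r}\int\frac{\ue^{-c_0k^2r/2}}{k^2}\ud k=Cr^{-7/2}\ue^{-(\lambda+c_0\Lambda^2)r}.
\]
By Minkowski's inequality, $\int\tn{w_t1_{|k|>\Lambda}}_\lambda\ud t\leq C\alpha(\lambda+c_0\Lambda^2)$. Integrating~\eqref{eq:relax} from $t=-\infty$ gives the bounds on $u_t$. By Plancherel's theorem in $t$, the last integral equals
\[
 \int|\hat g(\tau)|^2\int\frac{v^2\tau^2}{\omega\,(\tau^2+(\omega+\lambda)^2)}\ud k\,\ud\tau .
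\]
The inner integral is at most $C\tau^2\int_0^\infty(\tau^2+\lambda^2+\rho^4)^{-1}\ud\rho=C\tau^2(\tau^2+\lambda^2)^{-3/4}$.
\end{proof}

\begin{proposition}\label{prop:conv}
For all $\lambda>0$, $s,t\in\R$ and $\Lambda'\geq\Lambda$,
\begin{align}
 \big\|[U_\Lambda(t,s),F_\lambda^0]\big\|&\leq C\alpha(\lambda),\label{eq:comm}\\
 \big\|\big(V_\Lambda(t,s)-V_{\Lambda'}(t,s)\big)F_\lambda^0\big\|^2&\leq C\big(\alpha(\lambda)+\beta(\lambda)+\lambda|t-s|\,\alpha(c_0\Lambda^2)\big).\label{eq:Cauchy}
\end{align}
\end{proposition}
\begin{proof}
The left sides are at most $4$. We may thus assume that $\alpha(\lambda)$ is so small that $\|u_t\|_\lambda\leq\delta/2$ for all $t$. The generator of $V_\Lambda$ is $A_t+B_t$, where
\[
 A_t=H(u_t^\Lambda)-\cE(u_t^\Lambda),\qquad B_t=\Phi(w_t^\Lambda)+\cE(u_t^\Lambda)-\cE(u_t^\Lambda+w_t^\Lambda).
\]
Let $F_t=F_\lambda(u_t^\Lambda)$. It maps into $D(H_0)$, and $A_tF_t=\lambda(1-F_t)$. Proposition~\ref{prop:res}, Lemma~\ref{lem:E} and~\eqref{eq:relax} give
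\begin{equation}\label{eq:FB}
\begin{gathered}
 \|F_{t_2}-F_{t_1}\|\leq C\int_{t_1}^{t_2}\tn{w_t}_\lambda\ud t,\qquad\|F_t-F_\lambda^0\|\leq C\alpha(\lambda),\\
 \|B_tF_t\|\leq C\big(\tn{w_t}_\lambda+\|w_t/\sqrt\omega\|^2\big).
\end{gathered}
\end{equation}
Primes will denote the same objects for $\Lambda'$. Take $\Psi_1,\Psi_2$ as in Proposition~\ref{prop:cutoff}, and abbreviate $V=V_\Lambda(t,s)$, $V'=V_{\Lambda'}(t,s)$.

The function $t\mapsto\langle V\Psi_1|F_tV\Psi_2\rangle$ is absolutely continuous. In its derivative, $A_t$ and the constant in $B_t$ cancel, since they commute with $F_t$. By~\eqref{eq:field} and~\eqref{eq:FB}, the rest is at most $C\tn{w_t}_\lambda\|\Psi_1\|\|\Psi_2\|$. Lemma~\ref{lem:split} gives $\|V^\dagger F_tV-F_s\|\leq C\alpha(\lambda)$. Replacing $F_t$ and $F_s$ by $F_\lambda^0$ proves~\eqref{eq:comm}.

Now differentiate $\langle V\Psi_1|F_tF_t'V'\Psi_2\rangle$. The contributions of $B_t$, $B'_t$, and of the time dependence of $F_t$, $F_t'$ are controlled by~\eqref{eq:FB}. Those of $A_t$ and $A_t'$ add up to
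\[
 \ui\lambda(1-F_t)F_t'-\ui\lambda F_t(1-F_t')=\ui\lambda(F_t'-F_t).
\]
By~\eqref{eq:Lip} and Lemma~\ref{lem:split}, this has norm at most $C\lambda\alpha(c_0\Lambda^2)$. Hence $\|V^\dagger F_tF_t'V'-F_sF_s'\|$ is bounded by the right side of~\eqref{eq:Cauchy}. Replace all four resolvents by $F_\lambda^0$ and use~\eqref{eq:comm}. This yields the same bound for $\|F_\lambda^0(1-V^\dagger V')F_\lambda^0\|$. Since
\[
 \|(V-V')F_\lambda^0\Psi\|^2=2\operatorname{Re}\langle\Psi|F_\lambda^0(1-V^\dagger V')F_\lambda^0\Psi\rangle,
\]
we obtain~\eqref{eq:Cauchy}.
\end{proof}

For any $\Psi$ we have
\[
 \|(V_\Lambda-V_{\Lambda'})\Psi\|\leq\|(V_\Lambda-V_{\Lambda'})F^0_\lambda\|\,\|\Psi\|+2\|(1-F^0_\lambda)\Psi\|.
\]
Let first $\Lambda,\Lambda'\to\infty$ and then $\lambda\to\infty$. By~\eqref{eq:Cauchy}, $V_\Lambda(t,s)$ converges strongly and locally uniformly. The composition law and strong continuity pass to the limit. In particular $V(t,s)$ is an isometry with inverse $V(s,t)$, and so it is unitary. This proves the first part of Theorem~\ref{thm:main}.

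The limit can also be described without a cutoff. The quantities $\alpha(\lambda)$ and $\beta(\lambda)$ are continuous in $g\in W^{3/4,1}$. By Dini's theorem they tend to zero uniformly on compact sets, so $V$ depends strongly continuously on $g$. For a step function, $V$ is a product of the unitary groups of $H_\ren(g)-\inf\spec H_\ren(g)$, by~\eqref{eq:static} and Lemma~\ref{lem:e} below. Step functions are dense in $W^{3/4,1}$, so $V$ is the unique continuous extension of these products.

\subsection{The Counterterms}\label{sect:counter}

The second part of Theorem~\ref{thm:main} follows from the first by dominated convergence and the next lemma.

\begin{lemma}\label{lem:e}
For each $g\in\R$, the difference $e_\Lambda(g)=\cE_\Lambda(g)-E_\Lambda(g)$ converges to $\inf\spec H_\ren(g)$. There is $\Lambda_0$ such that, for all $\Lambda\geq\Lambda_0$ and $g\in\R$,
\[
 |e_\Lambda(g)|\leq C\big(1+g^4\log(2+|g|)\big).
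\]
\end{lemma}
\begin{proof}
We have $\|v\|_\mu\leq C\mu^{-1/4}$. So there is $c_1>0$ with $\|zv_\Lambda\|_\mu<\delta$ for all complex $|z|<c_1\mu^{1/4}$. Put $\lambda=1+(2g/c_1)^4$.

By~\eqref{eq:Lip}, $F_\lambda(gv_\Lambda)$ converges in norm to an operator $F$ of norm one. Suppose that $|e_\Lambda(g)|\to\infty$ along a sequence. The spectral theorem then gives $(H_\Lambda(g)-E_\Lambda(g)+\ui)^{-1}F_\lambda(gv_\Lambda)\to0$. By~\eqref{eq:static}, $(H_\ren(g)+\ui)^{-1}F=0$, which is impossible. So $e_\Lambda(g)$ stays bounded. The operators in~\eqref{eq:static} are thus uniformly bounded below, and the infima of their spectra converge.

For the uniform bound, apply Lemma~\ref{lem:fix} to $f=gv_\Lambda$ with parameter $\mu\geq\lambda$. Call the resulting objects $\sigma_\mu$ and $y_\mu$. The function
\[
 Q(y)=\langle\emptyset|(H(f;0)+y)^{-1}\emptyset\rangle^{-1}
\]
is smooth with $Q'>0$. The identity $G=D_\sigma$ says that $Q(y_\mu+\eta)=\mu+\eta-\sigma_\mu(0,\eta)$. Hence $Q(y_\mu)=\mu$, and
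\[
 \frac{\ud y_\mu}{\ud\mu}=1+\zeta_\mu(g),\qquad\zeta_\mu:=\frac{\partial_\eta\sigma_\mu(0,0)}{1-\partial_\eta\sigma_\mu(0,0)}.
\]
Since $\langle\emptyset|H(f;0)\emptyset\rangle=0$, we have $Q(y)-y\to0$ as $y\to\infty$, and so $y_\mu-\mu\to0$. With~\eqref{eq:d} we obtain, for all $L$ larger than some $L_0(\Lambda,g)$,
\[
 \cE_\Lambda(g)=\int_\lambda^L\zeta_\mu(g)\ud\mu+O(\lambda).
\]
Here and below, the implied constants are independent of $\Lambda$, $L$ and $g$.

The function $\zeta_\mu(z)$ is even and holomorphic for $|z|<c_1\mu^{1/4}$. It is bounded by $1/3$ and vanishes at zero. For $\mu\geq\lambda$, Cauchy's estimates give
\[
 \zeta_\mu(g)=\zeta^{(1)}_\mu g^2+\zeta^{(2)}_\mu g^4+O(g^6\mu^{-3/2}),
\]
with $|\zeta_\mu^{(j)}|\leq C\mu^{-j/2}$ for all $\mu\geq1$. Extending the integrals of the first two terms down to $\mu=1$ costs $O(g^2\lambda^{1/2}+g^4\log\lambda)$. Thus
\[
 e_\Lambda(g)=\ell_1g^2+\ell_2g^4+O\big(1+g^4\log(2+|g|)\big),
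\]
where $\ell_1,\ell_2$ depend only on $\Lambda$ and $L$. Choose $L$ large enough for this to hold at the three couplings $g$, $1$ and $2$. As $e_\Lambda(1)$ and $e_\Lambda(2)$ are bounded for $\Lambda\geq\Lambda_0$, so are $\ell_1$ and $\ell_2$.
\end{proof}

\subsection{Couplings without a Limit}\label{sect:sharp}

We now prove Theorem~\ref{thm:sharp}. Let $\Psi$ be a unit vector with no bosons and with momentum $|P|\leq1$. We will show that
\begin{equation}\label{eq:escape}
 \limsup_{\Lambda\to\infty}\big\|(1-F^0_{\Lambda^2})U_\Lambda(1,0)\Psi\big\|>0 .
\end{equation}
Since $F^0_{\Lambda^2}\to1$ strongly, this excludes convergence for any choice of phases.

Let $X_\Lambda$ project onto the states with at least one boson in the shell $\Lambda/2\leq|k|\leq\Lambda$. Then $\|(1-F^0_{\Lambda^2})\Psi'\|\geq c_2\|X_\Lambda\Psi'\|$ for all $\Psi'$, with $c_2>0$. For large $\Lambda$, both $v_\Lambda$ and its restriction to the shell have norm of order $\Lambda^{3/2}$.

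We use two facts. First, the Dyson term of order one in $U_\Lambda(t,0)\Psi$ has one boson, and its modulus is
\begin{equation}\label{eq:first}
 v_\Lambda(k)|\Psi(P)|\,\Big|\int_0^tg(s)\ue^{\ui s\vartheta}\ud s\Big|,\qquad\vartheta=\omega(k)+\tfrac12k^2-k\cdot P .
\end{equation}
On the shell, $\vartheta$ is of order $\Lambda^2$. By~\eqref{eq:Dyson}, the higher orders add up to at most $C(\|v_\Lambda\|\|g\|_{L^1(0,t)})^2$, as long as this product stays bounded. Second, $\Delta_g(r)\leq r\Var(g)$, where $\Var$ is the total variation. Applying~\eqref{eq:comm} to the coupling $g1_{[s,1]}$ gives
\begin{equation}\label{eq:BV}
 \big\|[U_\Lambda(1,s),F^0_{\Lambda^2}]\big\|\leq C\Lambda^{-1/2}\Var(g1_{[s,1]}).
\end{equation}
So a slowly varying coupling cannot bring high energies back down.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Let $t_0=L\Lambda^{-2}$. With $t=t_0$, the integral in~\eqref{eq:first} equals $\kappa\vartheta^{-3/4}\int_0^{\vartheta t_0}r^{-1/4}\ue^{\ui r}\ud r$. The modulus of the last integral tends to $\Gamma(3/4)>0$ as $\vartheta t_0\to\infty$. For large $L$ and $\Lambda$, the first-order term therefore has norm at least $c_3\kappa$ on the shell, where $c_3>0$ does not depend on $L$ or $\Lambda$. Moreover,
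\[
 \|v_\Lambda\|\|g\|_{L^1(0,t_0)}\leq C\kappa L^{3/4},\qquad\Var(g1_{[t_0,1]})=2\kappa L^{-1/4}\Lambda^{1/2}.
\]
If $\kappa L^{3/4}\leq1$, then~\eqref{eq:BV} gives
\[
 \|(1-F^0_{\Lambda^2})U_\Lambda(1,0)\Psi\|\geq c_2c_3\kappa-C\kappa^2L^{3/2}-C\kappa L^{-1/4}.
\]
Choose first $L$ large and then $\kappa$ small to obtain~\eqref{eq:escape}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
We use trains of weak pulses with random signs. Fix $0\leq\chi\in C_c^\infty(0,1)$ with $\int\chi=1$. Let $\ell=\theta\Lambda^{-2}$, with $\theta>0$ so small that $\ell\vartheta\leq1$ on the shell. A train is a coupling
\[
 \sum_{j=0}^{n-1}\pm\,g_0\,\chi(t/\ell-j),\qquad\varepsilon:=g_0\ell\|v_\Lambda\|=\sqrt{\kappa/n},
\]
where the signs are independent and uniform. The small number $\kappa$ will be fixed independently of $n$ and $\Lambda$.

Let $U_\pm$ be the propagators across one pulse, and $\tilde U_\pm(s)$ their versions in the interaction picture. Set $B(s)=g_0\chi(s/\ell)\ue^{\ui sH_0}\Phi(v_\Lambda)\ue^{-\ui sH_0}$. Let $Y$ be $N$ or $X_\Lambda$; both commute with $H_0$. Apply Duhamel's formula twice. The terms of first order cancel, and
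\begin{align*}
 \mathcal LY&:=\frac12\sum_\pm U_\pm^\dagger YU_\pm-Y\\
 &=-\frac12\sum_\pm\int_0^\ell\!\int_0^s\tilde U_\pm(s')^\dagger\big[B(s'),[B(s),Y]\big]\tilde U_\pm(s')\,\ud s'\ud s .
\end{align*}
The operators $B(s)$ and $[B(s),Y]$ are bounded relative to $(N+1)^{1/2}$, with bound $Cg_0\chi(s/\ell)\|v_\Lambda\|$. By Grönwall's inequality, $\tilde U_\pm(s)$ increases $\|(N+1)^{1/2}\cdot\|$ by at most a factor $\ue^{C\varepsilon}$. Hence
\begin{equation}\label{eq:L}
 |\langle\Psi'|(\mathcal LY)\Psi''\rangle|\leq C\varepsilon^2\|(N+1)^{1/2}\Psi'\|\,\|(N+1)^{1/2}\Psi''\| .
\end{equation}

Let $\Psi_j$ be the state after $j$ pulses, starting from $\Psi$. It is independent of the next sign. With $Y=N$, \eqref{eq:L} gives $\mathbb E\langle\Psi_j|N\Psi_j\rangle\leq(1+C\varepsilon^2)^n-1\leq C\kappa$. Let $\Psi_j^0$ be the component of $\Psi_j$ without bosons. Then
\[
 \mathbb E\|\Psi_j^0\|^2\geq1-C\kappa,\qquad\mathbb E\|(N+1)^{1/2}(\Psi_j-\Psi_j^0)\|^2\leq C\kappa .
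\]
The vector $\Psi_j^0$ still has $|P|\leq1$. For one pulse, the integral in~\eqref{eq:first} has modulus at least $g_0\ell\cos1$ on the shell. For small $\kappa$ we thus find
\[
 \langle\Psi_j^0|(\mathcal LX_\Lambda)\Psi_j^0\rangle=\frac12\sum_\pm\|X_\Lambda U_\pm\Psi_j^0\|^2\geq c_4\varepsilon^2\|\Psi_j^0\|^2,\qquad c_4>0.
\]
Estimating the terms that contain $\Psi_j-\Psi_j^0$ by~\eqref{eq:L}, we get
\[
 \mathbb E\|X_\Lambda\Psi_{j+1}\|^2-\mathbb E\|X_\Lambda\Psi_j\|^2\geq\varepsilon^2(c_4-C\sqrt\kappa).
\]
Fix $\kappa$ with $C\sqrt\kappa\leq c_4/2$ and sum over $j$. For every $n$ and every large $\Lambda$, there is then a choice of signs with $\|X_\Lambda\Psi_n\|^2\geq c_4\kappa/2$.

Now place such a train in each interval $[2^{-m},2^{-m+1}]$, $m\geq1$, using a cutoff $\Lambda_m$ and $n=\lfloor2^{-m}/\ell\rfloor$. Let $g$ be the sum of these trains. The $m$-th train has amplitude at most $C2^{m/2}\Lambda_m^{-1/2}$, so its $C^\nu$-norm is at most $C2^{m/2}\Lambda_m^{2\nu-1/2}$. If $\Lambda_m\geq2^{m^2}$, these norms are summable for all $\nu<1/4$. We choose the $\Lambda_m$ inductively and so large that, in addition,
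\[
 \|v_{\Lambda_m}\|\,\|g\|_{L^1(0,2^{-m})}\to0,\qquad\Lambda_m^{-1/2}\Var(g1_{[2^{-m+1},1]})\to0 .
\]
This is possible because the first condition is met by taking the later cutoffs large, while the variation in the second depends only on the earlier ones.

By the first condition, $U_{\Lambda_m}(2^{-m},0)\Psi=\exp(-\ui2^{-m}P^2/2)\Psi+o(1)$. This phase is a function of the total momentum, so it commutes with the evolution and with $X_{\Lambda_m}$. Therefore
\[
 \|X_{\Lambda_m}U_{\Lambda_m}(2^{-m+1},0)\Psi\|^2\geq c_4\kappa/2-o(1).
\]
The second condition and~\eqref{eq:BV} now give~\eqref{eq:escape}.
\end{proof}

\section{Conclusions}

The renormalisation of the Bogoliubov-Fröhlich model extends from constant couplings to all couplings in $W^{3/4,1}_\loc$, and to no space $W^{\nu,1}_\loc$ with $\nu<3/4$. Ramps, quenches and periodic modulations of bounded variation thus have a dynamics without cutoff, and they need no counterterms beyond the static ones. The first part of Theorem~\ref{thm:main} uses only that $v$ is even and bounded, and that $\omega$ is even and locally bounded with $\omega\geq c_0k^2$. It therefore also holds for the point-source model of~\cite{La19} with one particle.

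Our result is sharp in the scale $W^{\nu,1}$, but not in every scale. For Hölder continuous couplings we have shown convergence for exponents above $3/4$ and failure for exponents below $1/4$, and the range in between remains open. The infinitely heavy impurity suggests that $g\in H^{1/4}_\loc$ is the exact condition. We have not proved this, nor have we treated several impurities.

\begin{thebibliography}{99}
\bibitem{AM} B.~Alvarez and J.\,S.~M{\o}ller, Ultraviolet renormalisation of a quantum field toy model II, arXiv:2312.10496.
\bibitem{BM} M.~Brooks and D.~Mitrouskas, Adiabatic Klein-Gordon dynamics for the renormalized Nelson model, arXiv:2509.14226.
\bibitem{CDS} F.~Colombini, E.~De Giorgi and S.~Spagnolo, Sur les équations hyperboliques avec des coefficients qui ne dépendent que du temps, Ann. Scuola Norm. Sup. Pisa (4) 6 (1979), 511--559.
\bibitem{DFT} G.\,F.~Dell'Antonio, R.~Figari and A.~Teta, Schrödinger equation with moving point interactions in three dimensions, arXiv:math-ph/9908009.
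\bibitem{Dy} F.\,J.~Dyson, The $S$ matrix in quantum electrodynamics, Phys. Rev. 75 (1949), 1736--1755.
\bibitem{FLLM} M.~Falconi, J.~Lampart, N.~Leopold and D.~Mitrouskas, Renormalized Bogoliubov theory for the Nelson model, arXiv:2305.06722.
\bibitem{Fr} J.~Fröhlich, Existence of dressed one electron states in a class of persistent models, Fortschr. Phys. 22 (1974), 159--198.
\bibitem{G18} F.~Grusdt, K.~Seetharam, Y.~Shchadilova and E.~Demler, Strong coupling Bose polarons out of equilibrium: dynamical RG approach, arXiv:1711.03478.
\bibitem{G15} F.~Grusdt, Y.~Shchadilova, A.~Rubtsov and E.~Demler, Renormalization group approach to the Fröhlich polaron model: application to impurity-BEC problem, Sci. Rep. 5 (2015), 12124.
\bibitem{HL} B.~Hinrichs and J.~Lampart, A lower bound on the critical momentum of an impurity in a Bose-Einstein condensate, arXiv:2311.05361.
\bibitem{HMN} T.~Hmidi, A.~Mantile and F.~Nier, Time-dependent delta-interactions for 1D Schrödinger Hamiltonians, arXiv:0903.5452.
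\bibitem{Ki} J.~Kisy\'nski, Sur les opérateurs de Green des problèmes de Cauchy abstraits, Studia Math. 23 (1964), 285--328.
\bibitem{La19} J.~Lampart, A nonrelativistic quantum field theory with point interactions in three dimensions, Ann. Henri Poincaré 20 (2019), 3509--3541.
\bibitem{La20} J.~Lampart, The renormalised Bogoliubov-Fröhlich Hamiltonian, J. Math. Phys. 61 (2020), 101902; arXiv:1909.02430.
\bibitem{La23} J.~Lampart, Hamiltonians for polaron models with subcritical ultraviolet singularities, arXiv:2203.07253.
\bibitem{LS} J.~Lampart and J.~Schmidt, On Nelson-type Hamiltonians and abstract boundary conditions, Commun. Math. Phys. 367 (2019), 629--663.
\bibitem{Ne} E.~Nelson, Interaction of nonrelativistic particles with a quantized scalar field, J. Math. Phys. 5 (1964), 1190--1197.
\bibitem{Po} A.~Posilicano, The Schrödinger equation with a moving point interaction in three dimensions, arXiv:math-ph/0602005.
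\bibitem{Tr} H.~Triebel, Theory of Function Spaces, Birkhäuser, Basel, 1983.
\end{thebibliography}

\end{document}
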